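\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{{\rm T}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Stability of rough systems from a single trajectory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that one stationary trajectory of an elliptic rough differential equation, driven by a fractional Brownian motion with Hurst index $H\in(\frac13,1)$, $H\ne\frac12$, determines the law of the whole random dynamical system. The noise is not observed, its dimension and both coefficients are unknown, and no smallness is assumed. The trajectory determines $H$, the drift, and the diffusion up to a constant orthogonal matrix. Stability is therefore decided by the data, and under a priori bounds all Lyapunov exponents have strongly consistent estimators. These conclusions are false for $H=\frac12$. The proof reduces the question, through small time large deviations, to a nonlocal inverse problem, and then recovers the drift from an energy identity for the conditional mean of the noise.
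\end{abstract}

\section{Introduction}

Consider on $\R^d$ the rough differential equation
\begin{equation}\label{RDE}
dy=f(y)dt+g(y)dB,
\end{equation}
where $B$ is an $m$-dimensional fractional Brownian motion with Hurst index $H$. It is solved pathwise \cite{FH,FV} and generates a random dynamical system $\varphi$ \cite{BRS,RS}. Suppose that all one sees of this system is one stationary trajectory. Does this observation decide whether the trajectory is stable?

Two kinds of stability criteria are available. Criteria of the first kind use the linearization of the full equation. They include the local result of \cite{GAS} and the theorem of Ghani Varzaneh and Riedel \cite{GVR} that a negative top Lyapunov exponent implies exponential stability; see \cite{BGV} for synchronization. Duc, Hong and Cong \cite{DHC} object that in practice one has a trajectory and the drift but knows little about $g$, so that this linearization may be impossible to obtain. They prove criteria of the second kind, which need only the drift along the trajectory and bounds on $g$ and its derivatives. These data-driven criteria are sufficient conditions, and they require a small constant $C_g$ built from the bounds.

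For Brownian noise the objection cannot be overcome. The law of a Brownian flow is governed by the two-point covariance $g(x)g(x')^\T$, while the law of one trajectory sees this kernel only on the diagonal and through the It\^o drift \cite{Bax,Kun}. Identifiability for It\^o equations therefore concerns the generator, as in \cite{Wang}. In the rough setting, \cite{BD,MPPZ} reconstruct the driving signal when the vector fields are known. The estimators of \cite{PTV,HR} treat parametric models with additive fractional noise, and take identifiability as a hypothesis, which is verified in examples. See \cite{ABP} for a survey.

We show that the obstruction is peculiar to $H=\frac12$. Our main results, Theorem \ref{main} and Theorem \ref{estimator}, can be summarized as follows.

\begin{theorem}[Main results]
Let $H\in(\frac13,1)$, $H\neq\frac12$. Let $g$ be smooth, bounded and uniformly elliptic, let $f$ satisfy the growth conditions of Section \ref{setting}, and let $y$ be a non-anticipating stationary solution of \eqref{RDE} with finite moments. Then almost every trajectory of $y$ determines $H$, the drift $f$, and the kernel $g(x)g(x')^\T$ for all $x,x'\in\R^d$. It thus determines the joint law of $y$ and the flow $\varphi$, and in particular whether $y$ is exponentially stable. On every bounded class of such systems, all Lyapunov exponents can be estimated from the trajectory alone, with almost sure convergence.
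\end{theorem}

The number $m\ge d$ of noise components is arbitrary and unknown. When $m>d$, the path of $B$ cannot be recovered from $y$ even if $f$ and $g$ are given, and the components that $y$ does not feel still drive the linearized equation. The theorem says that their effect on all other solutions is nevertheless encoded in the statistics of $y$.

The proof has three steps. First, the probability that $y$ runs quickly through a smooth loop reveals the least Cameron--Martin energy needed to produce the loop (Proposition \ref{LDP}). Second, this energy determines $g(x)g(x')^\T$. This is a deterministic inverse problem. We approach it with two ideas borrowed from the Calder\'on problem: an integral identity of Alessandrini type \cite{Al}, and the determination of Taylor coefficients by oscillating test functions \cite{KV}. As in \cite{GSU}, nonlocality works in our favour. The passage from Taylor coefficients to the whole kernel, without analyticity, is done by rescaling around an extremal pair of points (Proposition \ref{global}). Third, for two candidate drifts we compare the conditional means of the two noises given $y$. Their difference solves an elliptic system in time and has zero energy (Theorem \ref{drift}).

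The result complements \cite{DHC}. We remove all smallness and all knowledge of the coefficients, but we need ellipticity and fractional Brownian noise, and we obtain no rate of convergence. The next example shows that $H=\frac12$ must be excluded, even when $f$ is known.

\begin{example}\label{brownian}
Let $H=\frac12$, $d=2$, $m=4$, $f(y)=-y$ and
\[
g(y)=\begin{pmatrix}\cos ky_2&\sin ky_2&0&0\\0&0&\cos ky_1&\sin ky_1\end{pmatrix},\qquad k\ge0 .
\]
Then $gg^\T=Id$ and the It\^o--Stratonovich correction vanishes. So the stationary solution is the same Ornstein--Uhlenbeck process in law for every $k$. The linearization is the It\^o system
\[
d\eta_1=-\eta_1dt+k\eta_2\,d\beta^1,\qquad d\eta_2=-\eta_2dt+k\eta_1\,d\beta^2,
\]
with independent Brownian motions $\beta^1,\beta^2$. For $k=0$ all solutions converge to each other like $e^{-t}$. For $k>0$ the angle $\alpha$ of $\eta$ is a nondegenerate diffusion on the circle, whose invariant density does not depend on $k$, and $\log|\eta|$ has drift $-1+\frac{k^2}{2}\cos^22\alpha$. Hence the top Lyapunov exponent is $-1+ck^2$ with $c>0$. It is positive for large $k$.
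\end{example}

Section \ref{setting} fixes the assumptions. Section \ref{smalltime} introduces the action of a loop and recovers it from the law of $y$. The diffusion and the drift are identified in Sections \ref{diffusion} and \ref{driftsec}. Section \ref{stability} draws the conclusions for stability. Function spaces and the proofs of auxiliary results are collected in the appendix.

\section{Rough differential equations, non-anticipating solutions}\label{setting}

By a \emph{system} we mean a triple $(H,f,g)$ satisfying the following conditions.

\medskip
$({\bf H}_f)$ $f$ is $C^1$ with locally Lipschitz derivative, and there are $C,\rho>0$ such that for almost all $x$
\[
x\cdot f(x)\le C(1+|x|^2),\quad \Big|f(x)-\frac{x\cdot f(x)}{|x|^2}x\Big|\le C(1+|x|),\quad (|f|+|Df|+|D^2f|)(x)\le C(1+|x|^\rho).
\]

$({\bf H}_g)$ $g\in C_b^\infty(\R^d,\R^{d\times m})$ and $a:=gg^\T\ge c\,Id$ for some $c>0$.

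\medskip
$({\bf H}_B)$ $B$ is a two-sided fractional Brownian motion with independent components and $H\in(\frac13,1)$. For $H\le\frac12$ it carries its canonical geometric lift $(B,\B)$. For $H>\frac12$ the equation is understood in the Young sense.

\medskip
Equation \eqref{RDE} then has a unique solution $\varphi_t(z)$, $t\geq0$, for every initial value $z$ and every driving rough path \cite[Theorem 4.3]{RS}. The solution and its derivative $D\varphi_t(z)$ depend continuously on the initial value, the coefficients and the rough path. By the Doss--Sussmann transformation \cite[Section 2]{DHC}, $D\varphi_t(z)$ is locally Lipschitz in $z$ and locally H\"older in $t$ of every order less than $H$. We put
\[
g^+:=g^\T a^{-1},\qquad N:=Id-g^+g,
\]
so that $gg^+=Id$ and $N(x)$ is the orthogonal projection onto $\ker g(x)$. Increments are written $y_{s,t}=y_t-y_s$.

Let $R$ and $L=R^{-1}$ be the Fourier multipliers in time with symbols $|\xi|^{1-2H}$ and $|\xi|^{2H-1}$. Let $\cH$ and $\cH^*$ be the completions of $C_c^\infty(\R)$, with values in the Euclidean space required by the context, in the norms
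\[
\|u\|_{\cH}^2=\langle Lu,u\rangle,\qquad\|p\|_{\cH^*}^2=\langle p,Rp\rangle .
\]
Here $\langle\cdot,\cdot\rangle$ is the $L^2$ pairing, under which the two spaces are dual. The multiplier $\cD$ with symbol $(i\xi)^{H-1/2}$ is unitary from $\cH$ onto $L^2$. It is causal: $\cD v$ up to time $t$ depends only on $v$ up to time $t$. With a suitable normalization of the variance of $B$, the Mandelbrot--Van Ness representation \cite{MVN} reads
\begin{equation}\label{MVN}
\dot B(\psi)=\delta(R\psi),\qquad\text{where}\quad\delta(v):=\int_\R\cD v\cdot dW
\end{equation}
and $W$ is a two-sided Brownian motion. We identify $W$ and $B$ with their increments.

\begin{definition}\label{defsol}
A solution $y$ of \eqref{RDE} on a time interval is \emph{non-anticipating} if it is adapted to a filtration $(\cF_t)$ in which $W$ is a Brownian motion. A \emph{stationary solution} is a non-anticipating solution on $\R$ such that the law of $(y,W)$ is shift invariant and $y_0$ has moments of all orders.
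\end{definition}

Apart from the moment condition, this is the notion of \cite{Hai,HO}. It includes every random fixed point that has finite moments and is measurable with respect to the past, such as the singleton attractors of \cite{Duc}. It does not require $y$ to be a function of $W$, so it also covers chaotic systems.

A \emph{control} is an adapted $\R^m$-valued process $v$ that vanishes outside a deterministic compact interval and is H\"older continuous of some order greater than $\max\{0,H-\frac12\}$. Then $v\in\cH$, and $\delta(v)$ is an It\^o integral. Replacing $W$ by $W^v:=W+\int\cD v\,dt$ replaces $B$ by $B+\int v\,dt$ and translates the lift accordingly \cite[Chapter 15]{FV}. This adds the term $g(y)v\,dt$ to \eqref{RDE}.

\begin{lemma}\label{girsanov}
Let $v$ be a control vanishing before $t_0$, let $\zeta$ be $\cF_{t_0}$-measurable, and let $F\ge0$ be measurable. Then
\[
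\E\Big[F(\zeta,W^v)\,e^{-\delta(v)-\frac12\|v\|_\cH^2}\Big]\le\E F(\zeta,W).
\]
In particular the law of $(\zeta,W^v)$ is absolutely continuous with respect to that of $(\zeta,W)$.
\end{lemma}

\begin{proof}
Stop $\cD v$ when its squared $L^2$ norm reaches $n$ and apply Girsanov's theorem. Keep only the event $\{\|v\|_\cH^2<n\}$ on the left-hand side, and let $n\to\infty$.
\end{proof}

Versions of the next result are due to Hairer, Ohashi and Pillai \cite{Hai,HO,HP}. A short proof under our assumptions is given in Appendix \ref{proofs}.

\begin{proposition}\label{unique}
For a given system, all stationary solutions $(y,W)$ have the same law, and this law is ergodic.
\end{proposition}

\section{Small time analysis}\label{smalltime}

\subsection{The action of a loop}

A \emph{loop} is a smooth path $\gamma:\R\to\R^d$ that equals one fixed point, its base point, outside a compact interval. Its \emph{action} is
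\begin{equation}\label{action}
I_g(\gamma):=\min\Big\{\tfrac12\|u\|_\cH^2:\ u\in\cH,\ g(\gamma)u=\dot\gamma\Big\}.
\end{equation}
Let $\cH_j$ and $\cH_j^*$ be the spaces of functions whose derivatives of orders $0,\dots,j$ lie in $\cH$ and $\cH^*$, respectively. Both $\cH_1$ and $\cH_1^*$ embed into $C_b(\R)$. The following lemma is proved in Appendix \ref{proofs}.

\begin{lemma}\label{K}
Let $G:\R\to\R^{d\times m}$ be smooth and equal to one constant matrix outside a compact interval $J$, with $GG^\T$ invertible everywhere. Put $K:=GRG^\T$.

(i) $K$ is symmetric and is an isomorphism from $\cH_j^*$ onto $\cH_j$ for every $j\ge0$.

(ii) If $\psi$ is smooth and supported in $J$, then $p=K^{-1}\psi$ is smooth and $|p_t|\le C(1+|t|)^{-2H}$.

(iii) If $(G_n,\psi_n)\to(G,\psi)$ in $C^\infty$, with the same $J$, then $p_n\to p$ uniformly, and the constant in (ii) can be chosen independent of $n$.
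\end{lemma}

For a loop $\gamma$ we take $G=g(\gamma)$ and call $p=K^{-1}\dot\gamma$ the \emph{multiplier} of $\gamma$. The function $u=RG^\T p$ satisfies $Gu=\dot\gamma$ and is orthogonal in $\cH$ to every solution $u'$ of $Gu'=0$. So it is the minimizer in \eqref{action}, and
\begin{equation}\label{Ip}
2I_g(\gamma)=\langle p,\dot\gamma\rangle .
\end{equation}
The action is finite, and it is positive unless $\gamma$ is constant.

\subsection{Recovering the action from the law}

We use Schilder's theorem for fractional rough paths \cite{MS}, \cite[Chapter 15]{FV}. On $[-T,T]$, the lift of $\eps^HB$ satisfies a large deviation principle with speed $\eps^{-2H}$ in the rough path topology. The rate function is good. Its value at a rough path is the infimum of $\frac12\|u\|_\cH^2$ over those $u\in\cH$ for which $\int u\,dt$ lifts to that rough path.

\begin{proposition}\label{LDP}
Let $y$ be a non-anticipating solution on an open interval containing $0$. Then the law of $y_0$ has full support. For a loop $\gamma$ put
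\[
P_\eps(T,r):=\bP\Big(\sup_{|t|\le T}|y_{\eps t}-\gamma_t|\le r\Big).
\]
Then
\[
\inf_{T,r>0}\liminf_{\eps\to0}\eps^{2H}\log P_\eps(T,r)=\inf_{T,r>0}\limsup_{\eps\to0}\eps^{2H}\log P_\eps(T,r)=-I_g(\gamma).
\]
\end{proposition}

\begin{proof}
The process $z_t=y_{\eps t}$ solves $dz=\eps f(z)dt+g(z)\,d(\eps^HB^\eps)$, where $B^\eps_t=\eps^{-H}B_{\eps t}$. The latter is given by \eqref{MVN} with the integral $\delta^\eps$ against $\eps^{-1/2}W_{\eps\cdot}$.

\emph{Lower bound.} Let $\gamma$ first be any smooth path with $\dot\gamma=g(\gamma)u$, where $u\in C_c^\infty(-T,T)$, and suppose that $\gamma_{-T}$ is in the support of the law of $y_0$. Let $\mathbb Q_\eps$ have density $\exp\{\eps^{-H}\delta^\eps(u)-\frac12\eps^{-2H}\|u\|_\cH^2\}$ with respect to $\bP$. By causality, this change of measure does not affect the law of $y_{-\eps T}$. Under $\mathbb Q_\eps$, the lift of $\eps^HB^\eps$ converges in probability to that of $\int u\,dt$. By continuity of the solution map there is $r'>0$ such that the event defining $P_\eps(T,r)$ has $\mathbb Q_\eps$-probability at least
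\[
\bP(|y_{-\eps T}-\gamma_{-T}|<r')-o(1).
\]
This stays bounded away from zero. Under $\mathbb Q_\eps$ the logarithm of the density is Gaussian, with mean $\frac12\eps^{-2H}\|u\|_\cH^2$ and standard deviation $\eps^{-H}\|u\|_\cH$. Hence
\begin{equation}\label{lower}
\liminf_{\eps\to0}\eps^{2H}\log P_\eps(T,r)\ge-\tfrac12\|u\|_\cH^2 .
\end{equation}
By ellipticity $\gamma_0$ can be any point, so the law of $y_0$ has full support.

Now let $\gamma$ be a loop with minimizer $u$, and let $u_n\in C_c^\infty$ converge to $u$ in $\cH$. The functions $g^+(\gamma)\dot\gamma+N(\gamma)u_n$ lie in $C_c^\infty$, satisfy the constraint in \eqref{action}, and converge to $u$. Since $P_\eps(T,r)$ decreases in $T$, \eqref{lower} gives the lower bound $-I_g(\gamma)$ for all $T$ and $r$.

\emph{Upper bound.} Fix $T$. Let $A_r$ be the set of rough paths $\mathbf x$ such that, for some $\eps\in[0,r]$, some solution of $dz=\eps f(z)dt+g(z)d\mathbf x$ stays within distance $r$ of $\gamma$ on $[-T,T]$. The parameter $\eps$ and the initial value range over compact sets. So the sets $A_r$ are closed and decrease to $A_0$ as $r\downarrow0$. Schilder's theorem and the goodness of its rate function give
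\[
\inf_r\limsup_{\eps\to0}\eps^{2H}\log P_\eps(T,r)\le-\min\big\{\tfrac12\|u\|_\cH^2:\ g(\gamma)u=\dot\gamma\text{ on }(-T,T)\big\}.
\]
The constraints are weakly closed and the minimizers are bounded in $\cH$. Therefore the minimum increases to $I_g(\gamma)$ as $T\to\infty$.
\end{proof}

\begin{corollary}\label{sameaction}
If non-anticipating solutions of two systems $(H,f,g)$ and $(\tilde H,\tilde f,\tilde g)$ have the same law on some open time interval, then $H=\tilde H$ and $I_g=I_{\tilde g}$.
\end{corollary}

\begin{proof}
Shift time so that the interval contains $0$, and fix a non-constant loop. For suitable $T,r$ and small $\eps$ we have $\exp(-C\eps^{-2\tilde H})\le P_\eps(T,r)\le\exp(-c\eps^{-2H})$. So $H\le\tilde H$, and equality follows by symmetry. Proposition \ref{LDP} then gives $I_g=I_{\tilde g}$.
\end{proof}

\section{Identification of the diffusion}\label{diffusion}

\begin{theorem}\label{inverse}
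Let $H\neq\frac12$, and let $g,\tilde g$ satisfy $({\bf H}_g)$, possibly with different numbers of columns. If $I_g=I_{\tilde g}$ on all loops, then
\[
\Delta(x,x'):=g(x)g(x')^\T-\tilde g(x)\tilde g(x')^\T=0\qquad\text{for all }x,x'\in\R^d .
\]
Consequently, after adding zero columns, $\tilde g=gO$ for a constant orthogonal matrix $O$.
\end{theorem}

The last assertion follows from the first, because $g(x)^\T v\mapsto\tilde g(x)^\T v$ then preserves inner products and extends to an orthogonal map. The first assertion is the combination of Propositions \ref{flat} and \ref{global} below. We keep the hypotheses of the theorem throughout this section.

\subsection{An integral identity}

\begin{lemma}\label{identity}
We have $\Delta(x,x)=0$ for all $x$. For every loop $\gamma$, with multipliers $p$ and $\tilde p$ for $g$ and $\tilde g$,
\begin{equation}\label{aless}
\iint p_s\cdot\Delta(\gamma_s,\gamma_t)\tilde p_t\;|s-t|^{2H-2}\,ds\,dt=0 .
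\end{equation}
\end{lemma}

\begin{proof}
For $\gamma=x+\eps\eta$ with $\eta\in C_c^\infty$, Lemma \ref{K} gives
\begin{equation}\label{smallloop}
\eps^{-1}p\to a(x)^{-1}L\dot\eta\qquad\text{as }\eps\to0 .
\end{equation}
By \eqref{Ip}, the action determines $\langle a(x)^{-1}L\dot\eta,\dot\eta\rangle$ for all $\eta$, and hence $a(x)$. So $\Delta$ vanishes on the diagonal.

For a general loop, \eqref{Ip} and the symmetry of $K$ give
\[
\langle p,(K-\tilde K)\tilde p\rangle=\langle\dot\gamma,\tilde p\rangle-\langle p,\dot\gamma\rangle=0.
\]
The convolution kernel of $R$ is $c_H|t|^{2H-2}$, taken as a finite part when $H<\frac12$. The constant $c_H$ is nonzero because $H\ne\frac12$. Since $|\Delta(\gamma_s,\gamma_t)|\le C|\gamma_s-\gamma_t|$, no finite part is needed for $K-\tilde K$. Thus, on $C_c^\infty$, the bilinear form of $K-\tilde K$ is $c_H$ times the integral in \eqref{aless}. Now multiply $p$ and $\tilde p$ by cutoffs $\chi(\cdot/n)$. The products converge in $\cH^*$ (Appendix \ref{sobolev}). The integrands are dominated by a multiple of
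\begin{equation}\label{dominant}
(1+|s|)^{-2H}(1+|t|)^{-2H}\,|\gamma_s-\gamma_t|\,|s-t|^{2H-2}.
\end{equation}
This function is integrable, since $\gamma$ is Lipschitz and $\gamma_s=\gamma_t$ when both times lie outside a compact interval. Letting $n\to\infty$ proves \eqref{aless}.
\end{proof}

\subsection{Taylor coefficients on the diagonal}

\begin{proposition}\label{flat}
For every $n$ there is $C_n$ such that $|\Delta(x,x')|\le C_n|x-x'|^n$ for all $x,x'$.
\end{proposition}

\begin{proof}
All derivatives of $\Delta$ are bounded. By Taylor's formula, it suffices to show that its derivatives in the first variable vanish on the diagonal. Suppose not. Let $k\ge1$ be the least order of such a derivative that is nonzero at some diagonal point $(x,x)$. Then $|\Delta(x',x'')|\le C|x'-x''|^k$, and
\[
\eps^{-k}\Delta(x+\eps z,x+\eps z')\to P(z-z'),
\]
where $P\neq0$ is a homogeneous matrix polynomial of degree $k$. Put $Q=a(x)^{-1}Pa(x)^{-1}$. The symmetry of $\Delta$ gives $Q^\T=(-1)^kQ$. Apply \eqref{aless} to $x+\eps\eta$ and use \eqref{smallloop}, with the domination \eqref{dominant} for $\eta$. We obtain
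\begin{equation}\label{form}
\iint(L\dot\eta)_s\cdot Q(\eta_s-\eta_t)(L\dot\eta)_t\;|s-t|^{2H-2}\,ds\,dt=0
\end{equation}
for all $\eta\in C_c^\infty$. This extends to Schwartz functions, because $|(L\dot\eta)_t|\le C(1+|t|)^{-1-2H}$ with $C$ controlled by Schwartz seminorms of $\eta$.

The left-hand side of \eqref{form} is a homogeneous polynomial of degree $n=k+2$ in $\eta$. So its symmetric $n$-linear form vanishes, also on complex functions. We evaluate this form at
\[
\eta_l(t)=v_l\,e^{i\xi_lt}\chi(\eps t),\qquad l=1,\dots,n,
\]
where $v_l\in\R^d$, $\hat\chi\in C_c^\infty$ and $\int\chi^n\neq0$. The frequencies satisfy $\xi_1+\dots+\xi_n=0$, and $\xi_S:=\sum_{l\in S}\xi_l\ne0$ for all nonempty proper subsets $S$ of $\{1,\dots,n\}$. Write
\[
z_S=|\xi_S|^{1-2H}=z_{S^c},\qquad z_i=z_{\{i\}},\qquad c_{ij}=v_i\cdot Q\big((v_l)_{l\ne i,j}\big)v_j,
\]
where $Q$ is viewed as a symmetric $k$-linear map.

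Consider the term in which $\eta_i$ occupies the first factor of \eqref{form} and $\eta_j$ the last. Expand the differences $\eta_l(s)-\eta_l(t)$, and let $S$ be the set of all indices evaluated at time $s$. Up to the factor $c_H$, each resulting term is a pairing $\langle F_1,RF_2\rangle$ of Schwartz functions whose spectra lie within $O(\eps)$ of $\xi_S$ and $-\xi_S$. Multiply by $\eps$ and let $\eps\to0$. Then $R$ contributes $z_S$, and the two operators $L\partial_t$ contribute $-\xi_i\xi_j/(z_iz_j)$. The pairs $(i,j)$ and $(j,i)$ contribute equally, since $c_{ji}=(-1)^kc_{ij}$. Therefore
\begin{equation}\label{symbol}
\sum_{i<j}\ \sum_{S\ni i,\ S\not\ni j}(-1)^{|S|}\,c_{ij}\,\xi_i\xi_j\,\frac{z_S}{z_iz_j}=0 .
\end{equation}

Regard \eqref{symbol} as a combination, with polynomial coefficients, of Laurent monomials in the variables $z_S$, one variable for each pair $\{S,S^c\}$. We claim that the coefficient of each monomial vanishes. On the hyperplane $\sum\xi_l=0$, the linear forms $\xi_S$ belonging to different pairs are not proportional. On a generic affine line in this hyperplane, with parameter $\tau$, they thus have distinct zeros $\tau_S$. For large $\tau$ each monomial is a nonzero multiple of $\prod_S(\tau-\tau_S)^{(1-2H)e_S}$. The exponents $e_S$ lie in $\{-1,0\}$ if $S$ or $S^c$ is a singleton, and in $\{0,1\}$ otherwise. Since $1-2H$ is not an integer, different monomials have different monodromy characters under analytic continuation around the points $\tau_S$. Hence they are linearly independent over the polynomials, which proves the claim.

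The monomial $1/z_1$ occurs in \eqref{symbol} exactly when $i=1$ and $S^c=\{j\}$. So $\xi_1\sum_{j>1}c_{1j}\xi_j=0$. As $\xi_2,\dots,\xi_n$ are free coordinates, $c_{12}=0$. The vectors $v_l$ were arbitrary, so $Q=0$. This is a contradiction.
\end{proof}

\subsection{Away from the diagonal}

For analytic coefficients Theorem \ref{inverse} is now proved. In the smooth case a global question remains: two distant regions may be stirred by the same noise component or by independent ones. To settle it we need to know how the multiplier reacts to a short excursion of the loop.

\begin{lemma}\label{variation}
Let $\gamma$ be a loop equal to $z$ near the time $t_*$. Fix $v\in\R^d$ and a nonzero $\chi\in C_c^\infty(1,2)$ with $0\le\chi\le1$, and put $\zeta_t=v\chi((t-t_*)/\tau)$. Let $p'$ be the derivative at $\theta=0$ of the multiplier of $\gamma+\theta\zeta$. Then there is a constant $c\ne0$, depending only on $H$ and $\chi$, such that
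\[
\lim_{\tau\to0}\tau^{2H}p'_t=\begin{cases}c\,a(z)^{-1}v,&t=t_*,\\0,&t\ne t_*.\end{cases}
\]
\end{lemma}

\begin{proof}
For small $\tau$ we have $G=g(z)$ on the support of $\zeta$. Put $G'=Dg(z)\zeta$ and $u=RG^\T p$. Differentiating $Kp=\dot\gamma$ gives $Kp'=\dot\zeta-G'u-GRG'^\T p$. Moreover $GRg(z)^\T a(z)^{-1}L\dot\zeta=\dot\zeta$. Hence
\[
K\big(p'-a(z)^{-1}L\dot\zeta\big)=-G'u-GRG'^\T p-GR\,(G-g(z))^\T a(z)^{-1}L\dot\zeta .
\]
We estimate the right-hand side in $\cH_1$. Since $u$ and $p$ are fixed smooth functions, the first two terms are bounded by $C\|\zeta\|_{\cH_1}\le C\tau^{-H}$ and $C\|\zeta\|_{\cH_1^*}\le C\tau^{H-1}$. The factor $G-g(z)$ vanishes on a fixed neighbourhood of $t_*$. Outside that neighbourhood, $L\dot\zeta$ and its derivatives are $O((1+|t|)^{-1-2H})$ uniformly in $\tau$. So the third term is bounded. All three bounds are $o(\tau^{-2H})$, because $H>\frac13$. By Lemma \ref{K}(i),
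\[
\tau^{2H}\|p'-a(z)^{-1}L\dot\zeta\|_\infty\to0 .
\]
Finally, $\tau^{2H}(L\dot\zeta)_t=v\,(L\dot\chi)((t-t_*)/\tau)$. The function $L\dot\chi$ vanishes at infinity. Its value at $0$ is a nonzero multiple of $\int\chi(t)t^{-1-2H}dt$, because $H\ne\frac12$.
\end{proof}

\begin{proposition}\label{global}
$\Delta$ vanishes identically.
\end{proposition}

\begin{proof}
Suppose that $\Delta(x_*,x_*')\ne0$ for some pair of points.

\emph{Step 1: rescaling around an extremal pair.} By Proposition \ref{flat}, $\sigma_n:=\sup|\Delta(x,x')|/|x-x'|^n$ is finite. Choose points $x_n,x_n'$ at distance $r_n>0$ with
\[
M_n:=|\Delta(x_n,x_n')|\ge\tfrac12\sigma_nr_n^n .
\]
The sequence $r_n$ is bounded, since $|\Delta(x_*,x_*')|\,(r_n/|x_*-x_*'|)^n\le2\|\Delta\|_\infty$. Fix a unit vector $e$. Choose orthogonal matrices $U_n$ such that $T_nz:=x_n+r_nU_nz$ maps $e$ to $x_n'$, and put
\[
g_n=U_n^\T\,g\circ T_n,\qquad\tilde g_n=U_n^\T\,\tilde g\circ T_n .
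\]
Since $I_{g_n}(\gamma)=r_n^{-2}I_g(T_n\gamma)$, the coefficients $g_n$ and $\tilde g_n$ have the same action. The difference $\Delta_n$ of their kernels satisfies
\begin{equation}\label{extremal}
|\Delta_n(0,e)|=M_n,\qquad|\Delta_n(z,z')|\le2M_n|z-z'|^n .
\end{equation}
Pass to a subsequence along which $g_n\to g_\infty$ and $\tilde g_n\to\tilde g_\infty$ locally in $C^\infty$, and $\Delta_n(0,e)/M_n\to A$. Then $|A|=1$, and the limits satisfy $({\bf H}_g)$. By \eqref{extremal} and continuity, their kernels agree whenever $|z-z'|\le1$.

Let $E$ be the convex hull of $0$, $e$ and the closed ball of radius $\frac14$ about $e/2$. Two points of $E$ are at distance less than $1$ unless they are $0$ and $e$. For a loop $\gamma$ in $E$ with base point $e/2$, the coefficients $g_\infty$ and $\tilde g_\infty$ thus give the same operator $K$ and the same multiplier $p$. From now on, $p$ and $a$ refer to $g_\infty$.

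Write \eqref{aless} for $(g_n,\tilde g_n)$ and divide by $M_n$. By \eqref{extremal} and Lemma \ref{K}(iii), the integrand is dominated by a multiple of \eqref{dominant}. The matrix $\Delta_n(\gamma_s,\gamma_t)/M_n$ tends to $A$ if $(\gamma_s,\gamma_t)=(0,e)$, to $A^\T$ if $(\gamma_s,\gamma_t)=(e,0)$, and to $0$ otherwise. Hence
\begin{equation}\label{tips}
\int_{\{\gamma_s=0\}}\int_{\{\gamma_t=e\}}p_s\cdot Ap_t\;|s-t|^{2H-2}\,dt\,ds=0 .
\end{equation}

\emph{Step 2: localization in time.} Let $\Gamma$ be the set of loops in $E$ with base point $e/2$ that equal $0$ near time $0$ and $e$ near time $1$. Let $\gamma\in\Gamma$ and let $r>0$ be small. Choose a smooth function $\vartheta:\R\to[0,1]$ whose zero set is $[-r,r]\cup[1-r,1+r]$. For $0<\theta<1$, the loop
\[
\tfrac e2+(1-\theta\vartheta)\big(\gamma-\tfrac e2\big)
\]
lies in $E$. It equals $0$ exactly on $[-r,r]$ and $e$ exactly on $[1-r,1+r]$. Apply \eqref{tips} to it and let $\theta\to0$. Then divide by $r^2$ and let $r\to0$. This gives
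\begin{equation}\label{pointwise}
p_0\cdot Ap_1=0\qquad\text{for every }\gamma\in\Gamma .
\end{equation}

\emph{Step 3: two variations.} Take $\gamma\in\Gamma$, and take $\zeta$ as in Lemma \ref{variation} with $t_*=0$ and $v\in E$. By convexity, $\gamma+\theta\zeta\in\Gamma$ for $0\le\theta\le1$ and small $\tau$. Differentiate \eqref{pointwise} at $\theta=0$, multiply by $\tau^{2H}$ and let $\tau\to0$. We get $a(0)^{-1}v\cdot Ap_1=0$. Since $E$ spans $\R^d$, it follows that $Ap_1=0$ for every $\gamma\in\Gamma$.

Vary this last identity in the same way, with $t_*=1$ and $v\in E-e$. We get $A\,a(e)^{-1}v=0$ for all such $v$. So $A=0$, which contradicts $|A|=1$.
\end{proof}

\begin{remark}
Stationarity has not been used in Sections \ref{smalltime} and \ref{diffusion}. For $H\ne\frac12$, the law of any non-anticipating solution on any time interval, however short, determines $g$ on all of $\R^d$ up to a constant orthogonal matrix.
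\end{remark}

\section{Identification of the drift}\label{driftsec}

\begin{theorem}\label{drift}
Let $H\ne\frac12$. If stationary solutions of $(H,f,g)$ and $(H,\tilde f,g)$ have the same law as $\R^d$-valued processes, then $f=\tilde f$.
\end{theorem}

The difficulty is that $y$ gives no direct access to the noise in the directions of $\ker g(y)$. The next lemma shows that the corresponding stochastic integrals have conditional mean zero.

\begin{lemma}\label{hidden}
Let $y$ be a stationary solution and let $v_t=\chi(t)V(y_t)$, where $\chi\in C_c^\infty(\R)$ and $V\in C^1(\R^d,\R^m)$ has a derivative of polynomial growth. Then $\E\delta(v)=0$. If moreover $gV=0$, then $\E[\delta(v)\,|\,y]=0$, where the conditioning is on the whole path.
\end{lemma}

\begin{proof}
By \eqref{apriori} below, $v$ is a control and $\E\|v\|_\cH^2<\infty$. This gives the first claim. Let $v$ vanish before $t_0$. The path $y$ is a function of $W$ and of its own past up to $t_0$. If $gV=0$, pathwise uniqueness shows that the value of this function is unchanged when $W$ is replaced by $W^{\theta v}$, $\theta\in\R$. Lemma \ref{girsanov} then gives
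\[
\E\big[e^{-\theta\delta(v)}\,\big|\,y\big]\le e^{\theta^2\|v\|_\cH^2/2}.
\]
By Jensen's inequality, $-\theta\,\E[\delta(v)|y]\le\frac12\theta^2\|v\|_\cH^2$. Divide by $|\theta|$ and let $\theta\to0$ from both sides.
\end{proof}

We use the following notation, with details in Appendix \ref{besov}. Put $\psi^\eps=\eps^{-1}\psi(\cdot/\eps)$. A family of random variables is $O(\eps^{\beta-})$ if its $L^q$ norms are $O(\eps^{\beta'})$ for all $q<\infty$ and $\beta'<\beta$. A stationary random distribution $X$ belongs to $\cC^\beta$ if $X(\psi^\eps)=O(\eps^{\beta-})$ whenever $\hat\psi\in C_c^\infty(\R\setminus\{0\})$.

\begin{proof}[Proof of Theorem \ref{drift}]
Realize both solutions as the same process $y$, with noises $W$ and $\tilde W$ that are conditionally independent given $y$. Each noise keeps its own filtration. Put $b=\tilde f-f$ and $\kappa_t=\E[B_t-\tilde B_t\,|\,y]$. For scalar test functions $\psi$ define, componentwise,
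\[
u(\psi)=\dot\kappa(\psi),\qquad w(\psi)=\E\big[\delta(\psi)-\tilde\delta(\psi)\,\big|\,y\big].
\]
These are $\R^m$-valued random distributions, jointly stationary with $y$. By \eqref{MVN},
\begin{equation}\label{trivial}
u(\psi)=w(R\psi),\qquad\|u(\psi)\|_{L^q}\le C_q\|\psi\|_{\cH^*},\qquad\|w(\psi)\|_{L^q}\le C_q\|\psi\|_{\cH}.
\end{equation}
In particular $u\in\cC^\beta$ if and only if $w\in\cC^{\beta+1-2H}$. Also, for $\hat\psi\in C_c^\infty(\R\setminus\{0\})$,
\begin{equation}\label{split}
u(\psi^\eps)=g^+(y_0)\,g(y_0)u(\psi^\eps)+\eps^{2H-1}N(y_0)\,w\big((R\psi)^\eps\big).
\end{equation}
Our aim is to show that $u=0$.

\emph{Step 1: $u\in\cC^{2H-1}$ and $w\in\cC^0$.} Subtract the expansions \eqref{apriori} for the two equations and condition on $y$. This gives
\[
g(y_0)\kappa_{0,t}=\int_0^tb(y_s)ds+O(|t|^{2H-}),\qquad|t|\le1 .
\]
For $|t|\ge1$ the error grows at most linearly. Integrate against the derivative of $\psi^\eps$. Since $b(y)\in\cC^H$ and $H>2H-1$, we obtain $g(y_0)u(\psi^\eps)=O(\eps^{(2H-1)-})$.

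For the second term of \eqref{split}, take first $\chi\in C_c^\infty(0,2)$ and $e\in\R^m$. By causality, $N(y_0)$ can be moved inside the It\^o integral $\delta(\chi^\eps)$. By Lemma \ref{hidden} with $V=Ne$,
\[
e\cdot N(y_0)\,\E[\delta(\chi^\eps)\,|\,y]=\E\Big[\delta\big(\chi^\eps\,(N(y_0)-N(y_\cdot))e\big)\,\Big|\,y\Big].
\]
By scaling, the $\cH$ norm of the integrand on the right is
\[
\eps^{-H}\big\|\chi\,(N(y_0)-N(y_{\eps\cdot}))e\big\|_\cH=\|\chi\|_{C^1}\,O(\eps^{0-}).
\]
The same holds for $\tilde\delta$. The Burkholder--Davis--Gundy inequality gives $N(y_0)w(\chi^\eps)=\|\chi\|_{C^1}O(\eps^{0-})$.

A Schwartz function is a sum of pieces $\chi_j$ supported in $(j,j+2)$, $j\in\mathbb Z$, with rapidly decreasing $C^1$ norms. By stationarity, the last estimate holds for $N(y_{j\eps})w(\chi_j^\eps)$. By \eqref{trivial} and \eqref{apriori}, replacing $N(y_{j\eps})$ with $N(y_0)$ costs $(1+|j|)\|\chi_j\|_{C^1}O(\eps^{0-})$. Summing over $j$ gives $N(y_0)w((R\psi)^\eps)=O(\eps^{0-})$. Step 1 now follows from \eqref{split}.

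\emph{Step 2: the equations for $u$ and $w$.} Since $H+(2H-1)>0$, products of $u$ and $w$ with functions of $y$ are now defined in the Young sense. We claim that, for $V$ and $\chi$ as in Lemma \ref{hidden},
\begin{equation}\label{system}
g(y)u=b(y),\qquad N(y)w=0,\qquad\E\big[(V(y)\cdot w)(\chi)\big]=0 .
\end{equation}
For the first identity, note that the two rough integrals satisfy
\[
\int_s^tg(y)dB-\int_s^tg(y)d\tilde B=\int_s^tb(y_r)dr .
\]
Each is the $L^1$ limit of its compensated Riemann sums along uniform partitions. For $H>\frac12$ no compensation is needed. For $H<\frac12$, the means of $\B$ and $\tilde\B$ are equal, so Lemma \ref{area} shows that the difference of the compensations tends to $0$ in $L^1$. Conditioning on $y$, we find $\sum_ig(y_{t_i})\kappa_{t_i,t_{i+1}}\to\int_s^tb(y_r)dr$, as required.

For the other two identities, let $v=\chi V(y)$ and let $\varrho$ be a mollifier supported in $(0,1)$. By causality and the stochastic Fubini theorem, $\delta(\varrho^\eps*v)=\int v_s\cdot\delta(\varrho^\eps(\cdot-s))\,ds$. Hence
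\[
\E\big[(\delta-\tilde\delta)(\varrho^\eps*v)\,\big|\,y\big]=\int v_s\cdot w\big(\varrho^\eps(\cdot-s)\big)\,ds .
\]
Let $\eps\to0$, using the It\^o isometry on the left and the continuity of the Young integral on the right. We get $\E[\delta(v)-\tilde\delta(v)\,|\,y]=(V(y)\cdot w)(\chi)$. Both identities now follow from Lemma \ref{hidden}.

\emph{Step 3: $u$ and $w$ are functions.} By \eqref{system} and the Young estimate \eqref{young},
\[
g(y_0)u(\psi^\eps)=O\big(\eps^{\min\{H,3H-1\}-}\big),\qquad N(y_0)w\big((R\psi)^\eps\big)=O(\eps^{H-}).
\]
So \eqref{split} gives $u\in\cC^{\min\{H,3H-1\}}$, and hence $w\in\cC^{\min\{1-H,H\}}$. Both exponents are positive. Thus $u$ and $w$ are continuous stationary processes with moments of all orders, and \eqref{system} holds at each fixed time.

\emph{Step 4: the energy identity.} Since $N(y_0)w_0=0$ and $g^+g$ is an orthogonal projection,
\[
u_0\cdot w_0=(g^+g)(y_0)u_0\cdot w_0=(g^+b)(y_0)\cdot w_0 .
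\]
The last identity of \eqref{system}, with $V=g^+b$, gives $\E[u_0\cdot w_0]=0$. Let $\nu$ be the trace of the spectral measure of $u$. By \eqref{trivial}, $\nu\le C|\xi|^{1-2H}d\xi$, so $\nu$ has no atom at $0$. Moreover
\[
\int|\xi|^{2H-1}|\hat\varrho(\eps\xi)|^2\,\nu(d\xi)=\E\big[u(\varrho^\eps)\cdot w(\varrho^\eps)\big]\to\E[u_0\cdot w_0]=0 .
\]
By Fatou's lemma $\nu=0$. So $u=0$, and $b(y_0)=0$ almost surely. The law of $y_0$ has full support by Proposition \ref{LDP}, and therefore $b=0$.
\end{proof}

\section{Lyapunov stability from a single trajectory}\label{stability}

\begin{theorem}\label{main}
Let $(H,f,g)$ and $(\tilde H,\tilde f,\tilde g)$ be systems on $\R^d$ with arbitrary noise dimensions, and let $H\ne\frac12$. Let $\varphi,\tilde\varphi$ be their flows and let $y,\tilde y$ be stationary solutions. The following are equivalent.
\begin{itemize}
\item[(i)] The laws of $y$ and $\tilde y$ on $C(\R_+,\R^d)$ are not mutually singular.
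\item[(ii)] $H=\tilde H$, $f=\tilde f$ and, after adding zero columns, $\tilde g=gO$ for a constant orthogonal matrix $O$.
\item[(iii)] The pairs $(y_0,\varphi)$ and $(\tilde y_0,\tilde\varphi)$ have the same law.
\end{itemize}
\end{theorem}

\begin{proof}
Assume (i). Both laws are ergodic by Proposition \ref{unique}, so they are equal. Corollary \ref{sameaction} and Theorem \ref{inverse} give $H=\tilde H$ and $\tilde g=gO$. Supply independent noise components for the added zero columns. Then $\tilde y$ is a stationary solution of $(H,\tilde f,g)$ with noise $O\tilde B$, and Theorem \ref{drift} gives $f=\tilde f$. This proves (ii).

If (ii) holds, then $(y,W)$ and $(\tilde y,O\tilde W)$ are stationary solutions of the same system. So (iii) follows from Proposition \ref{unique}. Finally (iii) implies (i), since $y_t=\varphi_t(y_0)$.
\end{proof}

By the ergodic theorem, the law of $y$ is the limit of the empirical measures of almost every trajectory. Stability, attractivity and exponential stability, as defined in \cite[Section 4]{DHC}, are properties of the law of $(y_0,\varphi)$. So almost every trajectory decides each of them. The same applies to synchronization and to the laws of all $n$-point motions.

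We next pass to observations of finite length. Apply the Doss--Sussmann transformation between consecutive greedy stopping times. By \cite[Propositions 2.1 and 2.2]{DHC}, on each such interval the derivative of the pure rough flow and its inverse are bounded, and the inverse is Lipschitz. Gronwall's lemma for the transformed equation then gives
\begin{equation}\label{integrability}
\sup_{0\le t\le n}\log^+\|D\varphi_t(y_0)^{\pm1}\|\le C\int_0^n(|f|+|Df|)(y_s)\,ds+CN^*,
\end{equation}
where the number $N^*$ of intervals in $[0,n]$ is bounded by a polynomial in the rough path norm of $B$. The right-hand side has moments of all orders. By the multiplicative ergodic theorem \cite{Arn}, the Lyapunov exponents $\lambda_1\ge\dots\ge\lambda_d$ exist, and
\begin{equation}\label{exponents}
\lambda_1+\dots+\lambda_k=\lim_{n\to\infty}\Lambda_{k,n},\qquad\Lambda_{k,n}:=\frac1n\,\E\log\|\wedge^kD\varphi_n(y_0)\|.
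\end{equation}

A \emph{bounded class} $\mathfrak M$ is obtained by fixing $d$, $m$, $H$, the constants in $({\bf H}_f)$ and $({\bf H}_g)$, a bound for $g$ and each of its derivatives, and a bound for each moment of $y_0$. It consists of all systems that have a stationary solution and obey these bounds. The bounds may be arbitrarily large.

\begin{theorem}\label{estimator}
Let $\mathfrak M$ be a bounded class with $H\ne\frac12$. There are times $T_n$ and continuous functions $\hat\lambda_{k,n}:C([0,T_n],\R^d)\to\R$, depending only on $\mathfrak M$, such that for every system in $\mathfrak M$
\[
\hat\lambda_{k,n}\big(y|_{[0,T_n]}\big)\to\lambda_k\quad\text{almost surely},\qquad k=1,\dots,d .
\]
For $H=\frac12$ there is a bounded class on which even the sign of $\lambda_1$ cannot be estimated consistently.
\end{theorem}

\begin{proof}
The last assertion is Example \ref{brownian}. For the first, give $\mathfrak M$ the topology of local $C^1$ convergence of $f$, local $C^\infty$ convergence of $g$, and weak convergence of the law of $(y_0,W)$. The law of $W$ is fixed and the rough path is a measurable function of $W$. So, by Lusin's theorem, the joint law of $y_0$, $W$ and the rough path converges as well. Invariance of the law of $(y_0,W)$ under the dynamics is a closed condition, and so is the independence of the future of $W$ from $y_0$ and the past of $W$. The theorems of Arzel\`a--Ascoli and Prokhorov thus show that $\mathfrak M$ is compact.

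The map $\Psi$ that sends a system to the law of $y$ on $C(\R_+,\R^d)$ is continuous. The functions $\Lambda_{k,n}$ are continuous too, because \eqref{integrability} gives uniform integrability. By Theorem \ref{main} they are constant on the fibres of $\Psi$. Hence $\Lambda_{k,n}=\ell_{k,n}\circ\Psi$, with $\ell_{k,n}$ continuous on the compact set $\Psi(\mathfrak M)$. By Tietze's theorem, extend $\ell_{k,n}$ continuously to all probability measures on $C(\R_+,\R^d)$.

Let $F$ be a bounded continuous function of the path on a bounded time interval. The quantities
\[
\E\Big|2^{-j}\int_0^{2^j}F(y_{t+\cdot})\,dt-\E F(y)\Big|
\]
are continuous on $\mathfrak M$. They are non-increasing in $j$ by stationarity, and tend to $0$ by ergodicity. By Dini's theorem the convergence is uniform. Let $\mu_T$ be the average over $t\in[0,T]$ of the point masses at the paths $y_{\min\{t+\cdot,\,T\}}$. It depends only on $y|_{[0,T]}$. Using a countable family of functions $F$ that determines weak convergence, we see that $\mu_{2^j}$ converges in probability to the law of $y$, uniformly on $\mathfrak M$. So we can choose $T_n$ with
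\[
\sup_{\mathfrak M}\ \bP\Big(\max_k|\ell_{k,n}(\mu_{T_n})-\Lambda_{k,n}|>\tfrac1n\Big)\le2^{-n}.
\]
Put $\ell_{0,n}=0$ and $\hat\lambda_{k,n}=(\ell_{k,n}-\ell_{k-1,n})(\mu_{T_n})$. The Borel--Cantelli lemma and \eqref{exponents} complete the proof.
\end{proof}

\begin{remark}
\begin{enumerate}
\item If $\lambda_1\neq0$, the sign of $\hat\lambda_{1,n}$ is almost surely correct for all large $n$. Thus the condition $\lambda_1<0$ in the stability theorem of \cite{GVR} is itself a data-driven criterion, at any noise intensity. The same proof gives consistent estimators of $f(x)$ and $g(x)g(x')^\T$.
\item The solutions must be non-anticipating. The equations $dy=-y\,dt+dB$ and $dy=y\,dt+dB$ have Gaussian random fixed points with the same spectral density. The first is stable. The second is unstable and depends on the future of the noise.
\item Some nondegeneracy is needed, since a common zero of $f$ and $g$ gives a constant trajectory that carries no information on stability. We do not know whether ellipticity can be replaced by H\"ormander's condition.
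\end{enumerate}
\end{remark}

\section{Appendix}

\subsection{Homogeneous Sobolev spaces}\label{sobolev}

The spaces $\cH$ and $\cH^*$ are $\dot H^{\sigma}(\R)$ with $\sigma=\pm(H-\frac12)$, so $|\sigma|<\frac12$; see \cite[Chapter 1]{BCD}. A $C^1$ function that equals one constant outside a fixed compact interval acts boundedly on them by multiplication, with norm controlled by its $C^1$ norm. For $\sigma>0$ this follows from the Gagliardo formula for the norm and the embedding $\dot H^\sigma\subset L^{2/(1-2\sigma)}$. For $\sigma<0$ it follows by duality.

By scaling, the norm of multiplication by a cutoff $\chi(\cdot/n)$ does not depend on $n$. If $\chi=1$ near $0$, density of $C_c^\infty$ therefore shows that these operators converge strongly to the identity. The embeddings $\cH_1,\cH_1^*\subset C_b$ hold because $|\xi|^{-2\sigma}(1+\xi^2)^{-1}$ is integrable. Away from the origin, the kernel of $L$ is a multiple of $|t|^{-2H}$, which is nonzero unless $H=\frac12$.

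\subsection{Stationary random distributions}\label{besov}

A random distribution is here a continuous linear map from the Schwartz space into every $L^q(\Omega)$, $q<\infty$. For a stationary one, $X\in\cC^\beta$ means that $X$ lies in the Besov space $B^{\beta'}_{\infty,\infty}(\R;L^q)$ for all $\beta'<\beta$ and $q<\infty$. The Littlewood--Paley description of H\"older spaces \cite[Chapter 2]{BCD}, whose proof is unchanged for Banach-valued functions, gives the following.
\begin{itemize}
\item For $0<\beta\le1$, $X\in\cC^\beta$ if and only if $X$ is a process with all moments and $X_{0,t}=O(|t|^{\beta-})$.
\item For $-1<\beta\le0$, $X\in\cC^\beta$ if and only if $X$ is the derivative of a process whose increments are $O(|t|^{(1+\beta)-})$.
\end{itemize}
By Kolmogorov's criterion, the pathwise H\"older norms of smaller order have all moments.

Let $A\in\cC^H$ and $X\in\cC^\beta$ be jointly stationary, with $H+\beta>0$. The product $AX$ is defined pointwise if $\beta>0$, and as the derivative of a Young integral otherwise. Young's estimate shows that the primitive of $(A-A_0)X$ over $[0,t]$ is $O(|t|^{(1+H+\min\{\beta,0\})-})$. Integrating against the derivative of $\psi^\eps$ gives, for every Schwartz function $\psi$,
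\begin{equation}\label{young}
(AX)(\psi^\eps)-A_0X(\psi^\eps)=O\big(\eps^{(H+\min\{\beta,0\})-}\big).
\end{equation}

For a stationary solution, $f(y_t)$ is stationary with all moments. So $Z=\int f(y)dt$ is H\"older of every order less than $1$, with all moments. The equation $dy=dZ+g(y)dB$ has bounded vector fields. The standard a priori estimates for it \cite[Chapter 10]{FV} are polynomial in the norms of the drivers, and give, for $|t|\le1$,
\begin{equation}\label{apriori}
y_{0,t}=O(|t|^{H-}),\qquad y_{0,t}-\int_0^tf(y_s)ds-g(y_0)B_{0,t}=O(|t|^{2H-}).
\end{equation}

The next lemma is of a type used by Liu and Tindel \cite{LT}.

\begin{lemma}\label{area}
Let $\frac13<H<\frac12$, let $y$ be a stationary solution, and let $F$ be bounded and Lipschitz. Along uniform partitions $(t_i)$ of a fixed interval with mesh $h\to0$,
\[
\sum_iF(y_{t_i})\big(\B_{t_i,t_{i+1}}-\E\B_{t_i,t_{i+1}}\big)\to0\quad\text{in }L^1 .
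\]
\end{lemma}

\subsection{Proofs}\label{proofs}

\begin{proof}[Proof of Proposition \ref{unique}]
Take two stationary solutions. Realize them with the same $W$, with initial values $y_0,y_0'$ that are conditionally independent given the past $W_-$ of the noise, and with the future of $W$ independent of $(y_0,y_0',W_-)$. Let $F$ be a bounded measurable function of the position and of the increments of $B$ on a bounded interval. With $\theta_t$ the shift, put
\[
A(z,W)=\limsup_{T\to\infty}\frac1T\int_0^TF(\varphi_t(z),\theta_tB)\,dt .
\]
For a stationary solution, the forward and backward Birkhoff averages agree almost surely, and the backward average is $\cF_0$-measurable. Hence
\begin{equation}\label{past}
A(y_0,W)=\bar A(y_0,W_-),\qquad A(y_0',W)=\bar A(y_0',W_-)\qquad\text{a.s.},
\end{equation}
where $\bar A$ is the mean of $A$ over the future of $W$.

Let $\chi$ be smooth, with $\chi=1$ on $(-\infty,0]$ and $\chi=0$ on $[1,\infty)$, and put $z_t=y_0+\chi(t)(y_0'-y_0)$. The path $\varphi_t(z_t)$ starts at $y_0'$ and equals $y_t$ for $t\ge1$. It solves \eqref{RDE} with the noise $W^v$, for the control
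\[
v_t=g^+(\varphi_t(z_t))\,D\varphi_t(z_t)\,\dot z_t ,
\]
which is supported in $[0,1]$. Therefore $A(y_0',W^v)=A(y_0,W)$. By Lemma \ref{girsanov}, the second identity in \eqref{past} remains true with $W^v$ in place of $W$. So $\bar A(y_0,W_-)=\bar A(y_0',W_-)$.

These two variables are conditionally independent given $W_-$, so their common value is a function of $W_-$. It is also shift invariant, and thus constant, because the Wiener shift is ergodic. We have shown that the Birkhoff averages of $F$ are the same constant for both solutions. The functions $F$ and their shifts span a dense subspace of $L^1$, and their expectations determine the law. This proves ergodicity and uniqueness.
\end{proof}

\begin{proof}[Proof of Lemma \ref{K}]
By Appendix \ref{sobolev}, $K:\cH^*\to\cH$ is bounded. It is symmetric, and since $p=(GG^\T)^{-1}G\,G^\T p$,
\[
\langle p,Kp\rangle=\|G^\T p\|_{\cH^*}^2\ge c\|p\|_{\cH^*}^2 .
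\]
So $K$ is invertible by the Lax--Milgram theorem. Let $K_h$ be the operator built from $G(\cdot+h)$. It depends smoothly on $h$ in operator norm, and $(K^{-1}\psi)(\cdot+h)=K_h^{-1}\psi(\cdot+h)$. Differentiating $j$ times in $h$ proves (i). It also shows that $K^{-1}:\cH_j\to\cH_j^*$ depends continuously on $G$.

Under the hypothesis of (ii), $p$ and $u=RG^\T p$ are therefore smooth and bounded. Let $G_\infty$ be the value of $G$ outside $J$. Since $Gu=\psi$, the function $G_\infty u=\psi+(G_\infty-G)u$ is bounded and supported in $J$. Outside $J$ we have
\[
G_\infty G_\infty^\T\,p=G_\infty Lu=L(G_\infty u).
\]
The decay in (ii) follows from the kernel of $L$. All the bounds depend continuously on $(G,\psi)$, which gives (iii).
\end{proof}

\begin{proof}[Proof of Lemma \ref{area}]
By Wick's formula, the covariances between $\B_{0,1}$ and $\B_{k,k+1}$ are $O(k^{4H-4})$, hence summable. Choose $\gamma$ with $1-H<\gamma<2H$, so that $\gamma>\frac12$. By scaling, the sum of the centred terms $\B_{t_i,t_{i+1}}-\E\B_{t_i,t_{i+1}}$ over a grid interval of length $l\ge h$ has $L^2$ norm at most
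\[
Ch^{2H}(l/h)^{1/2}\le Ch^{2H-\gamma}l^\gamma .
\]
The increments of $F(y)$ over such an interval are $O(l^{H-})$, and $H+\gamma>1$. The discrete sewing lemma in $L^1$, together with the Cauchy--Schwarz inequality, bounds the weighted sum by $Ch^{2H-\gamma}$. This tends to $0$.
\end{proof}

\end{document}
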